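\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,includeheadfoot,total={6.3in,9.8in}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A short proof of sensitivity for the JSQ diffusion]{The Join-the-Shortest
Queue Diffusion: A Short Proof of Its Sensitivity to the Heavy-traffic Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

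\begin{document}

\begin{abstract}
Consider $N$ parallel exponential servers whose arrivals are routed by the
Join-the-Shortest Queue (JSQ) policy. When the spare capacity is $\beta\sqrt N$
and $N\to\infty$, the system is described by a two-dimensional reflected
diffusion. Banerjee and Mukherjee determined how its stationary distribution
depends on $\beta$. They proved two-sided bounds with constants uniform in
$\beta$, intermittency and a Gaussian limit as $\beta\to\infty$, and a Gamma
limit as $\beta\to0$. Their proof requires a long analysis of regeneration
cycles in each of the two regimes.

We give a short proof of all these results that uses no stopping times. The
stationary equation, applied to exponential test functions, shows that the tail
of the queue coordinate is governed by one function $h$, for which $h(y)$ is
nondecreasing and $h(y)/y$ is nonincreasing. This gives a single two-sided bound
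with explicit constants, valid for every $\beta>0$ and at every level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Fix $\beta>0$ and a standard Brownian motion $W$. The subject of this paper is
the process $(Q_1,Q_2)$ in $(-\infty,0]\times[0,\infty)$ that solves
\begin{equation}\label{eq:sde}
\begin{split}
Q_1(t)&=Q_1(0)+\sqrt2\,W(t)-\beta t+\int_0^t\big(Q_2(s)-Q_1(s)\big)\dif s-L(t),\\
Q_2(t)&=Q_2(0)+L(t)-\int_0^tQ_2(s)\dif s.
\end{split}
\end{equation}
Here $L$ is continuous and nondecreasing, starts at zero, and increases only when
$Q_1=0$.

Eschenfeldt and Gamarnik~\cite{EG18} obtained \eqref{eq:sde} as the limit of a
system of $N$ unit-rate exponential servers under the Join-the-Shortest Queue
(JSQ) policy, with Poisson arrivals of rate $N-\beta\sqrt N$. This is the
Halfin--Whitt regime~\cite{HW81}. In units of $\sqrt N$, the coordinate $-Q_1$
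counts the idle servers and $Q_2$ counts the servers at which a task is waiting.
Braverman~\cite{Br20} proved that the diffusion has a unique stationary
distribution $\pi$, and that $\pi$ is the limit of the scaled steady states of
the finite systems. Banerjee and Mukherjee~\cite{BM19} showed that, for fixed
$\beta$, the first marginal of $\pi$ has a Gaussian tail and the second has an
exponential tail.

In a second paper~\cite{BM20}, the same authors described the bulk of $\pi$. For
large $\beta$, the mean of $Q_2$ is exponentially small in $\beta^2$, while its
typical value is doubly exponentially small. For small $\beta$, the law of
$\beta Q_2$ is close to $\operatorname{Gamma}(2)$. The core of that paper is a
pair of two-sided tail bounds for $Q_2$, one for each regime, with constants that
do not depend on $\beta$. To prove them, $\pi$ is written as the normalized
occupation measure of a regeneration cycle. The cycle is cut into pieces, each of
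which is compared with a Brownian motion or an Ornstein--Uhlenbeck process. The
decomposition differs between the regimes, and the hitting time estimates, which
build on those of~\cite{BM19}, occupy most of the 65 pages.

Later work has treated neighboring questions. Braverman~\cite{Br23} gave a rate
for the convergence of the finite systems to $\pi$. Zhao, Banerjee and
Mukherjee~\cite{ZBM21} and You~\cite{You26} derived the Gamma law directly from
the finite systems when the spare capacity grows more slowly than $\sqrt N$. Pang
and You~\cite{PY26} replaced $W$ by a stable process and found sharp tail
asymptotics for fixed $\beta$, using Lyapunov functions and regeneration. We know
of no proof of the uniform bounds of~\cite{BM20} other than the original one.

\subsection{Key contributions and our approach}
We prove one two-sided bound, Theorem~\ref{thm:main}, which holds for all
$\beta>0$ and contains both tail bounds for $Q_2$ from~\cite{BM20}. The other
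main results of that paper follow from it and from a moment recursion for $Q_1$.
The only fact about \eqref{eq:sde} that we take from the literature is the
existence and uniqueness of the process and of $\pi$, which is needed to state
the results. No moment of $\pi$ is assumed to be finite.

Write $(X,Y)$ for $(-Q_1,Q_2)$ in steady state. The idea is to study the law of
$Y$ weighted by $1-\e^{-\beta X}$. The stationary equation identifies the density
of this weighted law as $y^{-1}\e^{-\beta y}h(y)$, where
\begin{equation}\label{eq:h}
h(y)=\beta\,\E\big[X\e^{\beta(Y-X)};\,Y\le y\big].
\end{equation}
The function $h$ is clearly nondecreasing, and the inequality
$u\e^{-u}\le1-\e^{-u}$ shows that $h(y)/y$ is nonincreasing. Thus one value of
$h$ controls the density at other levels. The weight is then removed by using the
same equation with $\e^{-\theta X}$ in place of $\e^{-\beta X}$. Taking
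$\theta=2\beta$ gives the upper bound, and letting $\theta\downarrow0$ gives the
lower bound. The choice $\theta=\beta/2$ supplies the factor $\e^{-\beta^2/4}$.

The general tools are well known. The stationary equation is the basic adjoint
relationship of Harrison and Williams~\cite{HW87}. Exponential test functions are
the basis of the methods in~\cite{BDM17,HM20}, and they were used for JSQ tail
bounds in another regime in~\cite{JHM23}. Test functions that cancel the
reflection term in \eqref{eq:sde} appear in~\cite{Br20}. The function
$\e^{\beta(Q_1+Q_2)}$ enters~\cite{BM20} as a scale function, and corrections of
its stable analogue give the tail estimates of~\cite{PY26}. The first two
relations in \eqref{eq:small-theta} below are consequences of the
idleness-weighting identity of~\cite{PY26}, whose Brownian form goes back to the
moment identities of~\cite{BM20}; we derive them directly. Our last step, from
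moment bounds to the Gamma limit, is the argument of~\cite{BM20}. The new part is
the use of $h$ and its two monotonicity properties in place of the whole
regenerative analysis.

\subsection{Organization and notation}
Section~\ref{sec:main} states the results, and Section~\ref{sec:bar} derives the
stationary equation. Section~\ref{sec:general} proves the bounds that hold for
every $\beta$. Section~\ref{sec:regimes} specializes them to the two regimes.

The pair $(Q_1(\infty),Q_2(\infty))$ has law $\pi$. In the proofs we write
\[
X=-Q_1(\infty)\ge0,\qquad Y=Q_2(\infty)\ge0,
\]
and $\E[U;A]$ stands for $\E[U\one_A]$. We set $a\vee b=\max\{a,b\}$ and, for
$t>0$,
\[
I(t)=\int_t^\infty\frac{\e^{-s}}{s}\dif s,\qquad
\ell(t)=1+\log(1/t)\,\one_{[t\le1]}.
\]
A function with compact support in $[0,\infty)$ need not vanish at $0$. Results
of~\cite{BM20} are numbered as in its arXiv version.

\section{Main results}\label{sec:main}

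\subsection{Bounds for every \texorpdfstring{$\beta$}{beta}}
The two statements in this subsection are proved in Section~\ref{sec:general}. The
first is our main estimate.

\begin{theorem}\label{thm:main}
For all $\beta>0$ and $t>0$,
\[
\tfrac12\min\big\{1,\ \e^{-2-2\beta^2}I(t)\big\}
\ \le\ \pi\big(\beta Q_2(\infty)\ge t\big)\ \le\
8\e^{-\beta^2/4}\big(I(t)+(t+2)\e^{-t}\big).
\]
\end{theorem}

\begin{remark}[The shape of the bound]
As $t\downarrow0$, $I(t)$ grows like $\log(1/t)$. This slow growth is the source
of intermittency for large $\beta$. The term $(t+2)\e^{-t}$ has the order of the
$\operatorname{Gamma}(2)$ tail, which appears for small $\beta$. The theorem also
shows that $y^{-1}\log\pi(Q_2(\infty)\ge y)\to-\beta$ as $y\to\infty$, for each
$\beta>0$. We have not optimized the numerical constants, including the
coefficients of $\beta^2$.
\end{remark}

The second statement concerns $Q_1$. Its first inequality contains
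\cite[Proposition~2.3]{BM20}, which says that the same moments stay bounded as
$\beta\to\infty$.

\begin{proposition}\label{prop:Q1}
For all $\beta>0$, all integers $n\ge1$ and all $z>0$,
\[
\E\big(Q_1(\infty)+\beta\big)^{2n}\le(2n-1)!!,\qquad
\pi\big(|Q_1(\infty)+\beta|\ge z\big)\le\frac{4\beta}{z}\,\e^{-z^2/4}.
\]
\end{proposition}

\subsection{Large-\texorpdfstring{$\beta$}{beta} regime and asymptotics}
The next three statements are Theorem~2.1, Corollary~2.2 and Theorem~2.4
of~\cite{BM20}, with explicit constants. They are proved in
Subsection~\ref{ssec:large}.

\begin{theorem}\label{thm:large}
For all $\beta\ge1$ and $y\ge4\beta\exp(-\e^{\beta^2})$,
\[
\tfrac12\e^{-5}\,\e^{-3\beta^2}\ell(\beta y)\,\e^{-3\beta y}
\ \le\ \pi\big(Q_2(\infty)\ge y\big)\ \le\
24\,\e^{-\beta^2/4}\ell(\beta y)\,\e^{-\beta y/4}.
\]
Moreover, $\E\,Q_2(\infty)^p\to0$ as $\beta\to\infty$, for every $p>0$.
\end{theorem}

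Intermittency is the resulting gap between the mean and the typical value of
$Q_2(\infty)$.

\begin{corollary}\label{cor:intermit}
For all $\beta\ge8$,
\[
\e^{-3\beta^2}\le\E\,Q_2(\infty)\le\e^{-\beta^2/5},\qquad
\pi\big(Q_2(\infty)\ge\exp(-\e^{\beta^2/8})\big)\le\e^{-\beta^2/16}.
\]
\end{corollary}

\begin{theorem}\label{thm:normal}
The law of $Q_1(\infty)+\beta$ tends weakly to $N(0,1)$ as $\beta\to\infty$.
\end{theorem}

\subsection{Small-\texorpdfstring{$\beta$}{beta} regime and asymptotics}
The next three statements give Theorems~2.5, 2.6 and~2.7 of~\cite{BM20}. They are
proved in Subsection~\ref{ssec:small}.

\begin{theorem}\label{thm:small}
For all $\beta\le1$ and $y\ge1/\beta$,
\[
\tfrac12\e^{-7}\,\e^{-3\beta y}\le\pi\big(Q_2(\infty)\ge y\big)
\le24\,\e^{-\beta y/4},\qquad
\frac{\e^{-10}}{2\beta}\le\E\,Q_2(\infty)\le\frac{32}{\beta}.
\]
\end{theorem}

\begin{theorem}\label{thm:Q1small}
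For all $\beta\le1/16$ and $x\ge2\beta^{1/4}$,
\[
\pi\big(Q_1(\infty)\le-x\big)\le
\min\big\{\beta^{1/4}\e^{-(x-2\beta)^2/8},\ \e^{-x^2/16}\big\}.
\]
Moreover, $\E|Q_1(\infty)|^p\to0$ as $\beta\to0$, for every $p>0$.
\end{theorem}

\begin{remark}[Comparison with the earlier bound]
The bound in \cite[Theorem~2.6]{BM20} is
$C(\beta^{1/4}\e^{-(x-2\beta)^2/8}+\beta^2\e^{-C'x/\sqrt\beta})$ for
$2\beta^{1/4}\le x\le R\beta^{-1}\log(1/\beta)$, and $\e^{-C''x^2}$ for larger
$x$. Theorem~\ref{thm:Q1small} gives this with $C=1$, $C''=1/16$ and any
$C',R>0$. In particular, the term $\beta^2\e^{-C'x/\sqrt\beta}$ is not needed.
\end{remark}

\begin{theorem}\label{thm:gamma}
The law of $\beta Q_2(\infty)$ tends weakly, as $\beta\to0$, to the
$\operatorname{Gamma}(2)$ law $t\e^{-t}\dif t$ on $(0,\infty)$.
\end{theorem}

\section{Brief overview of the test-function approach}\label{sec:bar}

The process $L$ pushes $(-Q_1,Q_2)$ in the direction $(1,1)$. We therefore use
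test functions whose derivative in that direction vanishes on the boundary. The
following lemma is the only place where the dynamics enter.

\begin{lemma}\label{lem:bar}
Let $w\in C^2[0,\infty)$ satisfy $w(0)=0$, and let $g\in C^1[0,\infty)$. Put
\begin{align*}
f(x,y)&=w(x)g(y)-w'(0)\int_0^yg(z)\dif z,\\
\cA f(x,y)&=\big(w''(x)+(\beta-x)w'(x)\big)g(y)
+\big(w'(0)-w'(x)\big)yg(y)-w(x)yg'(y).
\end{align*}
If $f(X,Y)$, $\cA f(X,Y)$ and $(w'(X)g(Y))^2$ are integrable, then
$\E\,\cA f(X,Y)=0$.
\end{lemma}

\begin{proof}
Start \eqref{eq:sde} from $\pi$ and put $V_t=(-Q_1(t),Q_2(t))$. Differentiation
shows that $\cA f=f_{xx}+(\beta-x-y)f_x-yf_y$. Since $Q_2$ has locally bounded
variation, It\^o's formula gives
\[
f(V_1)-f(V_0)=\int_0^1\cA f(V_s)\dif s+\int_0^1(f_x+f_y)(V_s)\dif L(s)
-\sqrt2\int_0^1f_x(V_s)\dif W(s).
\]
The second integral vanishes because $(f_x+f_y)(0,y)=0$. The third has mean zero
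because $f_x(X,Y)=w'(X)g(Y)$ is square integrable. Now take expectations and use
stationarity.
\end{proof}

For $\theta>0$ define
\[
w_\theta(x)=1-\e^{-\theta x},
\]
so that $w_\theta'(0)-w_\theta'=\theta w_\theta$. If $w=w_\theta$ and
$g\in C^1[0,\infty)$ has compact support, then the three random variables in
Lemma~\ref{lem:bar} are bounded. Hence
\begin{equation}\label{eq:key}
\E\big[w_\theta(X)\,Y\big(\theta g(Y)-g'(Y)\big)\big]
=\theta\,\E\big[(X+\theta-\beta)\e^{-\theta X}g(Y)\big].
\end{equation}
Theorem~\ref{thm:main} will be deduced from this identity alone. Since
$\theta\mapsto w_\theta(x)$ is concave, nondecreasing and zero at $\theta=0$,
different weights can be compared:
\begin{equation}\label{eq:compare}
w_{c\theta}\le(1\vee c)\,w_\theta,\qquad c,\theta>0.
\end{equation}

\section{Analysis for general \texorpdfstring{$\beta$}{beta}}\label{sec:general}

Throughout this section $\beta>0$ is arbitrary. Subsection~\ref{ssec:weighted}
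draws two consequences from \eqref{eq:key}, and Subsection~\ref{ssec:tail}
combines them to prove Theorem~\ref{thm:main}. Subsection~\ref{ssec:moments}
proves Proposition~\ref{prop:Q1}.

\subsection{Weighted estimates}\label{ssec:weighted}
At $\theta=\beta$, identity \eqref{eq:key} can be solved for the weighted law of
$Y$. Recall the function $h$ from \eqref{eq:h}. It is finite, nonnegative and
nondecreasing.

\begin{lemma}\label{lem:h}
For every Borel function $F\ge0$ on $[0,\infty)$,
\begin{equation}\label{eq:density}
\E\big[w_\beta(X)\,YF(Y)\big]=\int_0^\infty F(z)\,\e^{-\beta z}h(z)\dif z.
\end{equation}
The function $h(y)/y$ is nonincreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
First let $F$ be continuous with compact support. The function
$g(y)=\int_y^\infty F(z)\e^{\beta(y-z)}\dif z$ is $C^1$, has compact support in
$[0,\infty)$, and satisfies $\beta g-g'=F$. For this $g$ and $\theta=\beta$,
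identity \eqref{eq:key} becomes \eqref{eq:density} by Fubini's theorem. Each side
of \eqref{eq:density} integrates $F$ against a locally finite measure. The two
measures therefore agree, and \eqref{eq:density} holds for all Borel $F\ge0$.

Let $0<a<b$. By $u\e^{-u}\le1-\e^{-u}$ and \eqref{eq:density},
\[
0\le h(b)-h(a)\le\E\big[w_\beta(X)\e^{\beta Y};\,a<Y\le b\big]
=\int_a^b\frac{h(z)}{z}\dif z.
\]
Thus $h$ is locally Lipschitz on $(0,\infty)$, and $h'(y)\le h(y)/y$ almost
everywhere. This says that $(h(y)/y)'\le0$ almost everywhere.
\end{proof}

Taking $F=1$ in \eqref{eq:density} and using Fubini's theorem again, we obtain
\begin{equation}\label{eq:mass}
\E\big[w_\beta(X)\,Y\big]=\E\big[X\e^{-\beta X}\big]<\infty.
\end{equation}
For other values of $\theta$, we take $g$ nondecreasing and discard the term
containing $g'$.

\begin{lemma}\label{lem:mono}
For all $\theta>0$ and $y\ge0$,
\begin{equation}\label{eq:mono}
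\E\big[(X+\theta-\beta)\e^{-\theta X};\,Y\ge y\big]
\le\E\big[w_\theta(X)\,Y;\,Y\ge y\big],
\end{equation}
with equality if $y=0$. Consequently,
\begin{equation}\label{eq:small-theta}
\E X=\beta,\qquad \E[X;\,Y\ge y]\le\beta\,\prob(Y\ge y),\qquad
\E X^2\le1+\beta^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:compare} and \eqref{eq:mass}, $w_\theta(X)Y$ is integrable. Fix a
nonincreasing $C^1$ function $\chi$ that equals $1$ on $[0,1]$ and $0$ on
$[2,\infty)$. Apply \eqref{eq:key} to $g(\cdot)\chi(\cdot/m)$ and let
$m\to\infty$. By dominated convergence, \eqref{eq:key} holds for every
$g\in C^1[0,\infty)$ such that $g$ and $g'$ are bounded. The choice $g=1$ gives
the equality for $y=0$. For $y>0$, choose a nondecreasing $g$ with
$\one_{[y,\infty)}\le g\le\one_{[y-\varepsilon,\infty)}$, use $g'\ge0$, and let
$\varepsilon\downarrow0$. This proves \eqref{eq:mono}.

Now let $\theta\downarrow0$ in \eqref{eq:mono}. The right side tends to $0$ by
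dominated convergence. The left side tends to $\E[X;Y\ge y]-\beta\,\prob(Y\ge y)$
by monotone convergence. This gives the first two relations in
\eqref{eq:small-theta}. Finally, $\E(X-\beta)=0$ and the equality for $y=0$ give
\[
\E\big[(X-\beta)w_\theta(X)\big]=-\E\big[(X-\beta)\e^{-\theta X}\big]
=\theta\,\E\,\e^{-\theta X}-\E\big[w_\theta(X)Y\big]\le\theta.
\]
As $\E\,w_\theta(X)\le\theta\beta$, we get
$\E[Xw_\theta(X)/\theta]\le1+\beta^2$. Fatou's lemma, as $\theta\downarrow0$,
gives the third relation.
\end{proof}

\subsection{Bounds on the tail of \texorpdfstring{$Q_2$}{Q2}}\label{ssec:tail}
We now prove Theorem~\ref{thm:main}. Fix $t>0$ and put $y=t/\beta$.

\subsubsection{Proof of the upper bound}
Inequality \eqref{eq:mono} with $\theta=2\beta$ implies
\[
\E\big[\e^{-2\beta X};\,Y\ge y\big]
\le\beta^{-1}\E\big[w_{2\beta}(X)Y;\,Y\ge y\big].
\]
Add $\E[w_{2\beta}(X);Y\ge y]$ to both sides. Then use $w_{2\beta}\le2w_\beta$,
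followed by \eqref{eq:density} with the substitution $s=\beta z$:
\[
\prob(Y\ge y)\le2\,\E\Big[w_\beta(X)\Big(1+\frac Y\beta\Big);\,Y\ge y\Big]
=2\int_t^\infty\Big(\frac1s+\frac1{\beta^2}\Big)\e^{-s}h(s/\beta)\dif s.
\]
The two monotonicity properties of $h$ give $h(s/\beta)\le(1\vee s)h(1/\beta)$.
Since $(s^{-1}+1)(1\vee s)\le s^{-1}+1+s$, it follows that
\begin{equation}\label{eq:upper}
\prob(Y\ge y)\le2\,(1\vee\beta^{-2})\,h(1/\beta)\,\big(I(t)+(t+2)\e^{-t}\big).
\end{equation}

It remains to show that $(1\vee\beta^{-2})h(1/\beta)\le4\e^{-\beta^2/4}$. By
definition, $h(1/\beta)\le\e\beta\,\E[X\e^{-\beta X}]$. If $\beta\le1$, then
$\E X=\beta$ gives $\beta^{-2}h(1/\beta)\le\e\le4\e^{-1/4}$, which suffices. If
$\beta\ge1$, we use \eqref{eq:mass}, then $w_\beta\le2w_{\beta/2}$, and then the
equality in \eqref{eq:mono} with $\theta=\beta/2$:
\[
\E\big[X\e^{-\beta X}\big]\le2\,\E\big[w_{\beta/2}(X)Y\big]
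=2\,\E\big[(X-\beta/2)\e^{-\beta X/2}\big]\le\frac{4}{\e\beta}\,\e^{-\beta^2/4}.
\]
The last step holds because $(x-\beta/2)\e^{-\beta x/2}$ is largest at
$x=\beta/2+2/\beta$. Hence $h(1/\beta)\le4\e^{-\beta^2/4}$, as required.\qed

\subsubsection{Proof of the lower bound}
We use, in this order, \eqref{eq:small-theta}, the inequality
$\beta x\ge w_\beta(x)$, identity \eqref{eq:density} and the monotonicity of $h$:
\begin{equation}\label{eq:lower}
\begin{split}
\beta^2\,\prob(Y\ge y)&\ge\E[\beta X;\,Y\ge y]\ge\E[w_\beta(X);\,Y\ge y]\\
&=\int_y^\infty\frac{\e^{-\beta z}}{z}\,h(z)\dif z\ge h(y)I(t).
\end{split}
\end{equation}
If $\prob(Y\ge y)\ge1/2$, there is nothing to prove. Otherwise,
\eqref{eq:small-theta} shows that $\mu:=\E[X;Y<y]\ge\beta/2$. Jensen's
inequality for the probability measure $\mu^{-1}X\one_{[Y<y]}\dif\prob$ gives
\[
h(y)\ge\beta\,\E\big[X\e^{-\beta X};\,Y<y\big]
\ge\beta\mu\exp\big(-\beta\,\E X^2/\mu\big)
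\ge\tfrac12\beta^2\e^{-2(1+\beta^2)}.
\]
Inserting this in \eqref{eq:lower} completes the proof of
Theorem~\ref{thm:main}.\qed

\subsection{Bounds on the moments of \texorpdfstring{$Q_1$}{Q1}}\label{ssec:moments}
Put $Z=X-\beta$. Both $X$ and $Y$ are integrable, by \eqref{eq:small-theta} and
Theorem~\ref{thm:main}. Therefore, if $\psi\in C^1(\R)$ and $\psi,\psi'$ are
bounded, Lemma~\ref{lem:bar} applies with $g=1$ and
$w(x)=\int_0^x\psi(u-\beta)\dif u$. It gives Stein's identity for the normal
law~\cite{St72} with an error term:
\begin{equation}\label{eq:stein}
\E\big[\psi'(Z)-Z\psi(Z)\big]=\E\big[Y\big(\psi(Z)-\psi(-\beta)\big)\big].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:Q1}]
Since $Z\ge-\beta$, the right side of \eqref{eq:stein} is nonnegative when $\psi$
is nondecreasing. For an integer $k\ge0$, take
$\psi(z)=(k+1)\int_0^z|u|^k\chi(|u|/m)\dif u$, with $\chi$ as in the proof of
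Lemma~\ref{lem:mono}. As $m\to\infty$, monotone convergence gives
\[
\E|Z|^{k+2}\le(k+1)\,\E|Z|^k.
\]
Starting from $\E|Z|^0=1$ and $\E|Z|\le\E X+\beta=2\beta$, we obtain
\begin{equation}\label{eq:Zmoments}
\E Z^{2n}\le(2n-1)!!,\qquad \E|Z|^{2n+1}\le2\beta\cdot2^nn!.
\end{equation}
Summing the exponential series gives
$\E[|Z|\e^{Z^2/4}]\le2\beta\sum_{n\ge0}2^{-n}=4\beta$. The tail bound now follows
from Markov's inequality.
\end{proof}

\section{Analysis in the two regimes}\label{sec:regimes}

We first rewrite Theorem~\ref{thm:main} in terms of $\ell$. Splitting the
integral $I(t)$ at $1\vee t$ gives $I(t)\le\ell(t)\e^{-t}$. Restricting it to
$s\le\e(1\vee t)$ gives $I(t)\ge\ell(t)\e^{-3-3t}$. Since $\ell\ge1$ and
$(t+3)\e^{-t}\le3\e^{-t/4}$, we have, for all $\beta,t>0$,
\begin{equation}\label{eq:ell}
\tfrac12\min\big\{1,\ \e^{-5-2\beta^2}\ell(t)\e^{-3t}\big\}
\le\prob(\beta Y\ge t)\le24\,\e^{-\beta^2/4}\ell(t)\e^{-t/4}.
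\end{equation}
Next, integrate the upper bound in Theorem~\ref{thm:main} against $pt^{p-1}$, and
use $\E[\beta Y]\ge\prob(\beta Y\ge1)$ with \eqref{eq:ell}. For all
$\beta,p>0$, this gives
\begin{equation}\label{eq:Ymoments}
\E(\beta Y)^p\le C_p\,\e^{-\beta^2/4},\qquad
\tfrac12\e^{-8-2\beta^2}\le\E[\beta Y]\le32\,\e^{-\beta^2/4},
\end{equation}
where $C_p<\infty$ depends only on $p$.

\subsection{Proofs of the main results for large
\texorpdfstring{$\beta$}{beta}}\label{ssec:large}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Take $t=\beta y$ in \eqref{eq:ell}. In the stated range,
$\ell(t)\le1+\e^{\beta^2}\le\e^{5+2\beta^2}$, so the minimum equals its second
entry. Both bounds follow. The convergence of moments is contained in
\eqref{eq:Ymoments}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intermit}]
For $\beta\ge8$ we have $2\beta\e^8\le\e^{\beta^2}$ and
$32/\beta\le\e^{\beta^2/20}$, so \eqref{eq:Ymoments} gives the bounds on the
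mean. For $y=\exp(-\e^{\beta^2/8})$ we have $\ell(\beta y)\le2\e^{\beta^2/8}$.
Hence \eqref{eq:ell} gives
$\prob(Y\ge y)\le48\,\e^{-\beta^2/8}\le\e^{-\beta^2/16}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
We use the characteristic function form of Stein's method~\cite{Ti80}. Let
$\varphi(u)=\E\,\e^{iuZ}$. Applying \eqref{eq:stein} to the real and imaginary
parts of $\psi(z)=\e^{iuz}$ gives $|\varphi'(u)+u\varphi(u)|\le2\,\E Y$.
Therefore
\[
\big|\varphi(u)-\e^{-u^2/2}\big|
=\Big|\int_0^u\e^{(v^2-u^2)/2}\big(\varphi'(v)+v\varphi(v)\big)\dif v\Big|
\le2|u|\,\E Y.
\]
By \eqref{eq:Ymoments}, the right side tends to $0$ as $\beta\to\infty$. Since
$Q_1(\infty)+\beta=-Z$, L\'evy's continuity theorem gives the result.
\end{proof}

\subsection{Proofs of the main results for small
\texorpdfstring{$\beta$}{beta}}\label{ssec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
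Use $\beta\le1$ in \eqref{eq:ell} and \eqref{eq:Ymoments}, and note that
$\ell(\beta y)=1$ for $y\ge1/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q1small}]
Here $x\ge2\beta$, so $x-\beta\ge x/2\ge\beta^{1/4}$.
Proposition~\ref{prop:Q1} with $z=x-\beta$ gives
\[
\prob(X\ge x)\le4\beta^{3/4}\e^{-(x-\beta)^2/4}
\le\beta^{1/4}\e^{-(x-\beta)^2/4}.
\]
This implies both bounds, because $x-\beta\ge x-2\beta\ge0$ and $x-\beta\ge x/2$.
By the second bound in \eqref{eq:Zmoments}, $Z$ tends to $0$ in every $L^p$ as
$\beta\to0$. The same is then true of $X=Z+\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
We follow the moment computation of~\cite{BM20}. All moments of $X$ and $Y$ are
finite, so Lemma~\ref{lem:bar} applies to polynomials. Let $g(y)=y^n$ with an
integer $n\ge0$. The choices $w(x)=x$ and $w(x)=x^2/2$ give, respectively,
\[
\E[XY^n]=\frac{\beta\,\E Y^n}{n+1},\qquad
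\E[XY^{n+1}]=\E Y^n+\beta\,\E[XY^n]-\frac{n+2}{2}\,\E[X^2Y^n].
\]
Substitute the first identity, for $n$ and for $n+1$, into the second, and
multiply by $\beta^n$. With $T=\beta Y$, the result is
\[
\frac{\E T^{n+1}}{n+2}
=\Big(1+\frac{\beta^2}{n+1}\Big)\E T^n-\frac{n+2}{2}\,\E[X^2T^n].
\]
As $\beta\to0$, we have $\E[X^2T^n]\le(\E X^4\,\E T^{2n})^{1/2}\to0$, by
Theorem~\ref{thm:Q1small} and \eqref{eq:Ymoments}. Induction on $n$ now gives
$\E T^n\to(n+1)!$. These are the moments of the $\operatorname{Gamma}(2)$ law.
That law is determined by its moments, since its moment generating function is
finite near zero. Weak convergence follows.
\end{proof}

\end{document}
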